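# Occupation measures under arbitrary perturbations: sharp regularity and the threshold for noiseless regularisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romito and Tolomeo proved small-ball (SBE) and Besov regularity for the occupation measure of a locally nondeterministic process $W$, and showed that it survives additive perturbations with a loss of derivatives. We find the regularity that holds, outside one null set, for $W+\theta$ simultaneously for all Hölder paths $\theta$, which may depend on the whole of $W$. For fractional Brownian motion the exponents are optimal for every integrability index $q$. For $q\le2$, Lipschitz perturbations cost nothing. We also determine, up to the endpoint, the regularity at which a typical fractional Brownian path gives uniqueness for all autonomous drifts at once.

## 1. Introduction

Fix $d\ge1$ and $H\in(0,1)$, and put
$$d_*=\min(d,1/H),\qquad a=\tfrac12\big(\tfrac1H-d_*\big).$$
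Thus $a=\frac1{2H}-\frac d2$ if $dH<1$, and $a=0$ otherwise. For a path $X:[0,1]\to\mathbb R^d$ and an interval $J$, let $\mu^X_J=\int_J\delta_{X_t}\,dt$. We write $[\cdot]_\gamma$ for the Hölder seminorm, $C^1$ for Lipschitz paths, $\mathcal C^s=B^s_{\infty,\infty}$, and $q'$ for the conjugate exponent of $q$. Fractional Brownian motion (fBm) always has Hurst index $H$.

### 1.1 Known results

**Regularity.** Let $dH<1$, and let $W$ be Gaussian and locally nondeterministic with index $H$. Romito and Tolomeo [RT, Theorem 5.1, Corollary 5.3] prove that $t\mapsto\mu^W_{[0,t]}$ has finite $p$-variation in $B^\alpha_{q,\infty}$ when $p\le q$ and
$$\frac1p<1-H\Big(\alpha+\frac d{q'}\Big),\qquad \alpha<a\min\Big(1,\frac2{q'}\Big).\tag{1.1}$$
For $q=2$ see also Harang and Perkowski [HP, Theorem 3.4].

**Perturbations.** By [RT, Proposition 3.3], adding an arbitrary $\theta\in C^\gamma$ leaves regularity $\alpha<a-\frac1{2\gamma}$ when $q=2$. For one-dimensional Brownian motion this leaves nothing, even if $\theta$ is Lipschitz. The same loss occurs for $\rho$-irregularity in [CG]; see also the "additive perturbation problem" in [GG, §5.4]. Better bounds hold for adapted $\theta$, with a null set depending on $\theta$ [CG, GM]. Bass and Burdzy [BB] proved that one-dimensional Brownian local time is bounded uniformly over balls of $\gamma$-Hölder curves when $\gamma>1/2$.

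**Equations.** Consider
$$X_t=x+\int_0^tb(X_r)\,dr+W_t\tag{1.2}$$
with $W$ an fBm. For each fixed $b\in\mathcal C^s$ with $s>1-\frac1{2H}$, uniqueness holds outside a null set depending on $b$ [D, CG, GGe]; see [BLM] for integrable drifts. Hess-Childs and Rowan [HR] show that this threshold is sharp for $H\ge1/2$, using time-dependent planar drifts independent of $W$.

For a null set independent of $b$, the nonlinear Young criteria of [CG, HP] require $s>\frac32-a$ or $s>2-a$. Theorem 6.5 of [RT] states uniqueness whenever the averaged field has $\gamma_0>1$ derivatives, which would give $s>1-a$ for compactly supported drifts. However, the sewing step for the derivative in the proof of [RT, Proposition 6.3] needs $1/r_1+(\gamma_0-1)/r_3>1$, where $r_1>1$ and $r_3\geq1$ are variation exponents. This fails for $\gamma_0$ near $1$, so we do not use that statement.

### 1.2 New results

Let $W$ be a continuous $(\mathcal F_t)$-adapted process satisfying the following.

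- **(H1)** Almost surely, $W\in C^{H'}$ for all $H'<H$.
- **(H2)** $|\mathbb E[e^{i\xi\cdot W_t}\mid\mathcal F_r]|\le C_k(1+|\xi|(t-r)^H)^{-k}$ for all $k$, $\xi$ and $r<t$.

Gaussianity is not assumed. A Gaussian process with $\operatorname{Cov}(W_t\mid\mathcal F_r)\ge c(t-r)^{2H}\mathrm{Id}$ in its natural filtration satisfies (H2). In particular, fBm satisfies both conditions. For $\gamma\in(H,1]$ and $q\in[1,\infty]$ set
$$\beta(\gamma,q)=\min\Big\{\Big(1-\frac H\gamma\Big)\Big(a+\frac d{\max(q,2)}\Big),\ \frac\gamma H-1\Big\},\qquad \alpha_c(\gamma,q)=\min\{a,\beta(\gamma,q)\}.$$

**Theorem 1.** Assume (H1), (H2) and $dH<1$. Almost surely, for all $\gamma\in(H,1]$, $q\in[1,\infty]$, $R<\infty$ and
$$0<\alpha<\alpha_c(\gamma,q),\qquad 0<\eta<1-H(\alpha+d/q'),$$
we have
$$\sup_{[\theta]_\gamma\le R}\ \sup_{J\subset[0,1]}|J|^{-\eta}\,\|\mu_J^{W+\theta}\|_{B^\alpha_{q,1}}<\infty .$$
For $\theta=0$ the bound holds for all $0<\alpha<a$.

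For compactly supported measures and $\alpha\notin\mathbb N$, the $B^\alpha_{q,1}$ norm dominates every $\mathrm{SBE}^{\alpha,p}_q$ norm [RT, Proposition 2.3]. So the theorem also holds in those spaces.

**Theorem 2.** Let $W$ be an fBm with $dH<1$, and fix $\gamma\in(H,1]$ and $q\in[1,\infty]$. Let $c^\gamma$ be the closure of the polynomials in $C^\gamma$. Almost surely, for a residual set of $\theta\in c^\gamma$,
$$\mu^{W+\theta}_{[0,1]}\notin B^\alpha_{q,\infty}\quad\text{for every }\alpha>\alpha_c(\gamma,q).$$

For $q\le2$ we have $\alpha_c(1,q)=a$, and also $\alpha_c(\frac12,q)=a$ if $d\ge2$. In these cases Theorem 1 removes the loss in [RT] entirely. For $q<2$ it also enlarges the range (1.1). For large $q$ a loss is unavoidable: for one-dimensional Brownian motion, $\alpha_c(1,2)=\frac12$ but $\alpha_c(1,\infty)=\frac14$.

A *solution* of (1.2) is a path $X$ with $X-W\in C^{1/2}$ that satisfies (1.2) with the integral read as the Littlewood–Paley sum $\sum_N\int_0^t\Delta_Nb(X_r)\,dr$. For $b\in\mathcal C^s$ with $s>0$, this is the classical notion.

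**Theorem 3.** Let $W$ be an fBm, with any $d\ge1$ and $H\in(0,1)$. Almost surely, both of the following hold.

1. For every $s>1-a$, every $b\in\mathcal C^s$ and every $x$, equation (1.2) has exactly one solution.
2. For every $s<1-a$ there is an autonomous gradient field $b\in\mathcal C^s$, depending on $W$, for which (1.2) with $x=0$ has a continuum of solutions. Their endpoints $X_1$ fill a ball.

Part 1 proves, for fBm, the threshold stated in [RT]. Part 2 shows that it is optimal. For Brownian motion the threshold is $1/2$ if $d=1$ and $1$ if $d\ge2$. In particular, the null set in Davie's theorem [D] cannot be chosen independently of the drift, even among autonomous Hölder drifts.

We do not treat the endpoints $\alpha=\alpha_c$ and $s=1-a$. Our hypotheses include the Hölder condition (H1) and a conditional form of nondeterminism, neither of which [RT] assumes.

## 2. Three lemmas

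The letters $N,M$ denote dyadic integers. Let $\Delta_Nf=\varphi_N*f$ be the Littlewood–Paley blocks, with $\varphi_N=N^d\varphi(N\cdot)$ real and radial for $N\ge2$. A function *has frequency $N$* if its spectrum lies in $\{N/2\le|\xi|\le2N\}$. Bounded values of $N$ are trivial in all our estimates. Let $\mathcal D_\tau$ be the set of dyadic intervals of length $\tau$, and let $I^-$ be the left endpoint of $I$.

We write $F\lessapprox G$ if $F\le C_\varepsilon N^\varepsilon G$ for every $\varepsilon>0$. Here $C_\varepsilon$ is almost surely finite, and is independent of $N$, of the intervals and points involved, and of $\theta$ with $[\theta]_\gamma\le R$. An error is *negligible* if it can be made $O(N^{-A})$ for any prescribed $A$.

By (H2), the conditional density of $W_t$ given $\mathcal F_r$ is at most $C(t-r)^{-dH}$. We also use Kac's moment bound, which follows by ordering the times and conditioning successively: if $g\ge0$ and $\mathbb E[g(W_t)\mid\mathcal F_r]\le k(t-r)$, then
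$$\mathbb E\Big[\Big(\int_Jg(W_t)dt\Big)^m\Bigm|\mathcal F_{J^-}\Big]\le m!\Big(\int_0^{|J|}k\Big)^m.\tag{2.1}$$

**Lemma 4 (one block).** Let $dH<1$, let $|I|=\tau$, and let $\chi$ be deterministic with $|\chi|\le1$. Let $f\in L^2$ be $\mathcal F_{I^-}$-measurable with frequency $N$. For even $m$ and $\varepsilon>0$,
$$\mathbb E\Big[\Big|\int_I\chi(t)f(W_t)dt\Big|^m\Bigm|\mathcal F_{I^-}\Big]^{1/m}\le C_{m,\varepsilon}N^{\varepsilon-\frac1{2H}}\tau^{Ha}\|f\|_2 .$$

*Proof.* Cut $I$ into consecutive intervals $I_1,I_2,\dots$ of length $\ell=N^{-1/H+\varepsilon}$, the last possibly shorter. Let $Z_i$ be the integral over $I_i$. For $i\ge2$, Fourier inversion and (H2) give, for every $k$,
$$|\mathbb E[Z_i\mid\mathcal F_{I_{i-1}^-}]|\le C_k|I_i|N^{d/2-kH\varepsilon}\|f\|_2 .$$
After subtracting these means, the even terms and the odd terms each form a martingale difference sequence. Moreover $\sum Z_i^2\le\ell\int_If(W_t)^2dt$, which also controls $Z_1$. Apply Burkholder's inequality, then (2.1) with $g=f^2$, and use $1-dH=2Ha$. ∎

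The next lemma is a multiscale count in the spirit of [BB]. It holds for all $d$ and $H$.

**Lemma 5 (visits).** Let $\gamma>H$ and $R,\varepsilon>0$. Almost surely there is $C$ such that, for all dyadic $\tau\le h$, $J\in\mathcal D_h$, $y\in\mathbb R^d$ and $[\theta]_\gamma\le R$,
$$\#\{I\in\mathcal D_\tau:\ I\subset J,\ \operatorname{dist}(y,(W+\theta)(I))\le\tau^H\}\le C\tau^{-\varepsilon}(h/\tau)^{1-d_*H}.$$

*Proof.* First let $\theta=0$. For a cube $Q$ of side $\tau^H$, apply (2.1) with $g=1_Q$ and $k(u)=C\min(1,(\tau/u)^{dH})$. By Borel–Cantelli,
$$\mu_J^W(Q)\le C_\delta\tau^{1-\delta}(h/\tau)^{1-d_*H}$$
for every $\delta>0$, all $J$, and all lattice cubes $Q$. Here only polynomially many cubes matter, because $W$ is bounded.

If $\operatorname{dist}(y,W(I))\le C_0\tau^H$, then $W(I)\subset B(y,C\tau^{H-\delta})$ by (H1). Cover this ball by cubes and divide the occupation time by $\tau$. This proves the claim for $\theta=0$, with any fixed $C_0$ in front of $\tau^H$.

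For general $\theta$, cut $J$ into at most $2\tau^{-\varepsilon/2}$ dyadic pieces of length $h_0\in[\tau,\tau^{\varepsilon/2}]$. Let $h_{i+1}$ be the largest dyadic number not exceeding $\max(\tau,h_i^{\gamma/H})$. Then $h_n=\tau$ for some $n=n(\varepsilon,\gamma)$.

Call a dyadic interval $I$ *hit* if $\operatorname{dist}(y,(W+\theta)(I))\le|I|^H$. Ancestors of hit intervals are hit. On an interval of length $h_i$, the path $\theta$ varies by at most $Rh_i^\gamma\le2Rh_{i+1}^H$. By the case $\theta=0$, such an interval contains at most $C\tau^{-\varepsilon/(2n)}(h_i/h_{i+1})^{1-d_*H}$ hit intervals of length $h_{i+1}$. Multiply these bounds. ∎

Take $\tau\simeq N^{-1/H}$ and sum over cubes of side $1/N$. For dyadic $J$ with $|J|\gtrsim N^{-1/H}$ this gives
$$\sup_y\int_J(1+N|y-W_t-\theta_t|)^{-d-1}dt\lessapprox N^{-d_*}|J|^{1-d_*H}.\tag{2.2}$$

The third lemma gives square-root cancellation even when the summands are selected with knowledge of the future. It is related to the estimates for sparse sums of random vectors in [Bo, ALPT].

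**Lemma 6 (selection).** Let $2\le q<\infty$, let $\mathcal X$ be a finite set, and let $(\mathcal G_i)_{0\le i\le n}$ be a filtration. For $1\le i\le n$ and $x\in\mathcal X$, let $v_{i,x}\in L^q(\mathbb R^d)$ be $\mathcal G_i$-measurable. Suppose that
$$\mathbb P(|\langle g,v_{i,x}\rangle|>\sigma\mid\mathcal G_{i-1})\le p$$
for every $\mathcal G_{i-1}$-measurable $g$ with $\|g\|_{q'}\le1$. Suppose also that $\pi:=2n|\mathcal X|\sqrt p\le\frac12$, and put $V=\max\|v_{i,x}\|_q$. Then, with probability at least $1-2\pi$,
$$\Big\|\sum_{i\in S}v_{i,x_i}\Big\|_q\le C_q\big(|S|^{1/2}V+|S|\sigma\big)\quad\text{for all }S\subset\{1,\dots,n\}\text{ and }(x_i)\in\mathcal X^S.$$

*Proof.* Let $j(u)$ be the unit norming functional of $u$, with $j(0)=0$. The 2-smoothness of $L^q$ (see [BCL]) gives
$$\|u+v\|_q^2\le\|u\|_q^2+2\|u\|_q\langle j(u),v\rangle+(q-1)\|v\|_q^2 .$$

Fix a deterministic selection of $k$ vectors. Starting from $u=0$, examine them in increasing order of $i$. If $|\langle j(u),v\rangle|\le\sigma$, add $v$ to $u$. Otherwise reject $v$. The largest norm $U$ reached satisfies $U^2\le2k\sigma U+qkV^2$, so $U\le2k\sigma+\sqrt{qk}\,V$.

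The procedure is adapted. Hence the probability of at least $k/2$ rejections is at most $2^kp^{k/2}$. There are at most $(n|\mathcal X|)^k$ selections of size $k$. So, with probability at least $1-\sum_{k\ge1}\pi^k$, every selection has fewer than half of its vectors rejected.

On this event let $F(k)$ be the largest norm of the sum of a selection of size at most $k$. The rejected vectors again form a selection, so
$$F(k)\le2k\sigma+\sqrt{qk}\,V+F(\lfloor k/2\rfloor).$$
Iterating proves the lemma. ∎

## 3. Proof of Theorem 1

Write $X=W+\theta$ and $h=|J|$. We prove
$$\|\Delta_N\mu^X_J\|_q\lessapprox h^{1-dH/q'}\big((Nh^H)^{-a}+N^{-\beta(\gamma,q)}\big).\tag{3.1}$$
Use (3.1) when $Nh^H\ge1$, and the trivial bound $ChN^{d/q'}$ otherwise. This gives
$$\|\Delta_N\mu^X_J\|_q\lessapprox N^{-\alpha}h^{1-H(\alpha+d/q')}\qquad(0\le\alpha\le\alpha_c(\gamma,q)).\tag{3.2}$$
The theorem follows by summing (3.2) over $N$ with a slightly larger $\alpha$.

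**Reductions.** By translation we may assume $\theta_0=0$. Both terms in (3.1) are positive powers of $h$, so dyadic $J$ suffice. By the trivial bound we may assume $Nh^H\ge1$.

By (H1), $\Delta_N\mu_J^X$ is then negligible outside a ball of radius $N^\varepsilon h^H$. So Hölder's inequality reduces $q<2$ to $q=2$. By Bernstein's inequality and continuity of the exponents, it suffices to treat rational $q\in[2,\infty)$, rational $\gamma$ and integer $R$. One null set therefore serves for all parameters.

Let $\tau_1\le\tau_0$ be the largest dyadic numbers not exceeding $N^{-1/H}$ and $\min(h,N^{-1/\gamma})$, respectively.

**Step 1: blocks.** For $I\in\mathcal D_\tau$ with $\tau\ge\tau_1$, put $v_{I,x}=\Delta_N\mu_I^{W+x}$ and $\sigma_\tau=N^{-a}\tau^{Ha}$. Apply Lemma 4 to $f=\varphi_N(y-\cdot)$, with $y$ in a grid of polynomial size. Borel–Cantelli and the localisation just noted give
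$$\|v_{I,x}\|_\infty\lessapprox\sigma_\tau,\qquad \|v_{I,x}\|_q\lessapprox\sigma_\tau\tau^{dH/q}.\tag{3.3}$$
For $I=J$ this is (3.1) without its last term. This proves the assertion for $\theta=0$.

Let $x,x'$ range over $N^{-A}\mathbb Z^d\cap B(0,R+1)$, with $A$ large. Consider the two families
$$v_{I,x}\qquad\text{and}\qquad\frac{v_{I,x}-v_{I,x'}}{N\tau^\gamma}\quad\big(|x-x'|\le(R+1)\tau^\gamma\big).$$
By Bernstein's inequality both satisfy (3.3).

Pairing a member of either family with $g$, where $\|g\|_{q'}\le1$, gives $\int_If(W_t)dt$ for some $f$ of frequency $N$ with $\|f\|_2\lesssim N^{d/2-d/q}$. By Lemma 4, Lemma 6 applies with $\sigma=N^{\varepsilon-d/q}\sigma_\tau$ and negligible $p$. So for all $S\subset\mathcal D_\tau$, and all choices $u_I$ from either family,
$$\Big\|\sum_{I\in S}u_I\Big\|_q\lessapprox\sigma_\tau\big(|S|^{1/2}\tau^{dH/q}+|S|N^{-d/q}\big).\tag{3.4}$$
Rounding the shifts causes negligible errors, so (3.4) also holds for shifts off the grid.

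**Step 2: localisation.** Suppose that the shifts in $u_I$ are within $C\tau^\gamma$ of $\theta_{I^-}$. Tile $\mathbb R^d$ by cubes $Q$ of side $\tau^H$, and let $S_Q=\{I\subset J:X_{I^-}\in Q\}$.

Lemma 5 gives $|S_Q|\lessapprox(h/\tau)^{1-dH}$. By (H1), the number of nonempty $S_Q$ is $\lessapprox(h/\tau)^{dH}$. The sum over $S_Q$ is negligible outside the concentric cube $N^\varepsilon Q$, and these cubes overlap at most $CN^{d\varepsilon}$ times. Summing the $q$-th powers of (3.4) over $Q$ gives
$$\Big\|\sum_{I\in\mathcal D_\tau,\,I\subset J}u_I\Big\|_q\lessapprox h^{1-dH/q'}\big((Nh^H)^{-a}+(N\tau^H)^{-a-d/q}\big).\tag{3.5}$$

**Step 3: telescoping.** Let $\theta^\tau$ equal $\theta_{I^-}$ on each $I\in\mathcal D_\tau$, and put $T_\tau=\Delta_N\mu_J^{W+\theta^\tau}$. Then
$$\Delta_N\mu_J^X=T_{\tau_0}+\sum_{\tau_1\le\tau<\tau_0}(T_\tau-T_{2\tau})+(\Delta_N\mu^X_J-T_{\tau_1}).$$

The first term obeys (3.5). This is bounded by the right side of (3.1), whether $\tau_0=h$ or $\tau_0\simeq N^{-1/\gamma}$.

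Each of the $O(\log N)$ middle terms obeys (3.5) with the extra factor $N\tau^\gamma\le1$. The monomial $N\tau^\gamma(N\tau^H)^{-a-d/q}$ is controlled by its values at $\tau=N^{-1/H}$ and $\tau=N^{-1/\gamma}$. These are
$$N^{1-\gamma/H}\qquad\text{and}\qquad N^{-(1-H/\gamma)(a+d/q)},$$
and both are at most $N^{-\beta(\gamma,q)}$.

The last term is bounded at $y$ by
$$CN^{1-\gamma/H}N^d\int_J(1+N|y-X_t|)^{-d-1}dt.$$
Its $L^1$ norm is $\lesssim N^{1-\gamma/H}h$. By (2.2), its $L^\infty$ norm is $\lessapprox N^{1-\gamma/H}h^{1-dH}$. Interpolation completes the proof of (3.1). ∎

## 4. Tools for fractional Brownian motion

From now on $W$ is an fBm with its natural filtration. We fix a small $\varepsilon>0$ and put
$$\ell=N^{-1/H+\varepsilon},\qquad\kappa_0=\tfrac12(1-H),\qquad\eta_0=1-Ha>\tfrac12 .$$
Constants in $O(\varepsilon)$ depend only on $d$ and $H$. Processes and the filtration are extended as constants to negative times.

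We use three standard deterministic facts. In the last two, $\eta>1/2$ and the time interval has length at most $1$.

**(Net)** The functions bounded by $1$ with spectrum in $B(0,M)$, or any subset of them, have a $\delta$-net for the uniform norm on $B(0,R)$ of log-cardinality at most
$$C(RM+\log(2/\delta))^d\log(2/\delta).$$
Indeed, by Bernstein's inequality, the Taylor polynomial of degree $C(RM+\log(2/\delta))$ is within $\delta/4$ of the function. Apply the volumetric bound in that space of polynomials.

**(Y1)** If $A,E\in C^\eta$ and $z\in C^{1/2}$ solves the Young equation $dz=dA\,z+dE$, then
$$\|z\|_\infty+[z]_\eta\le C([A]_\eta)\,(|z_0|+[E]_\eta).$$
See [FH].

**(Y2)** Let $f$ be bounded with spectrum in $B(0,2N)$, and let $Z$ be continuous. If $\sup_x|\int_Jf(Z_t+x)dt|\le D|J|^\eta$ for all $J$, then
$$\Big[\int_0^\cdot\big(f(Z+z)-f(Z)\big)dt\Big]_\eta\le CDN(\|z\|_\infty+[z]_\eta).$$
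Indeed, $x\mapsto\int_Jf(Z_t+x)dt$ is $2DN|J|^\eta$-Lipschitz by Bernstein's inequality. Apply the sewing lemma [FH] to $\int_J(f(Z_t+z_{J^-})-f(Z_t))dt$.

**Lemma 7.** Let $F_t$ be a jointly measurable family of $\mathcal F_{t-\ell}$-measurable functions of frequency $N$, with $\|F_t\|_\infty\le1$. For $\lambda\ge1$ and $v\ge\ell$,
$$\mathbb P\Big(\Big|\int_JF_t(W_t)dt\Big|>C\lambda(\ell|J|)^{1/2}\Big)\le Ce^{-\lambda^2},\tag{4.1}$$
$$\mathbb P\Big(\Big|\int_0^1F_t(W_t)dt\Big|>C\lambda v,\ \ \ell\int_0^1F_t(W_t)^2dt\le v^2\Big)\le Ce^{-\lambda}.\tag{4.2}$$

*Proof.* Given $\mathcal F_{t-\ell}$, the vector $W_t$ is isotropic Gaussian with variance at least $c\ell^{2H}$. So $\mathbb E[F_t(W_t)\mid\mathcal F_{t-\ell}]$ is negligible for $t\ge\ell$.

Decompose the integral as in Lemma 4. Apart from the first block and a negligible multiple of $|J|$, it is the sum of two martingales with increments $|D_i|\le2|I_i|$. Azuma's inequality gives (4.1).

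Since $e^{x-x^2}\le1+x$ for $|x|\le\frac12$, each martingale satisfies
$$\mathbb E\exp\sum_i\Big(\pm\frac{D_i}{4v}-\frac{D_i^2}{16v^2}\Big)\le1.$$
On the event in (4.2) we have $\sum D_i^2\le Cv^2$. Markov's inequality gives (4.2). ∎

Call a path $Z$ *$N$-slow* if $|Z_0|\le N$ and $[Z-W]_1\le N^{\varepsilon^2}$. On intervals of length $N^{-\varepsilon}$, such a path has $[Z-W]_{1-\varepsilon}\le1$. Apply (2.2) and (3.1) on each of these intervals, and note that $\beta(1-\varepsilon,1)\ge a-O(\varepsilon)$. Almost surely, for all large $N$, every $N$-slow $Z$ then satisfies
$$\sup_x\int_0^1(1+N|x-Z_t|)^{-d-1}dt\le N^{-d_*+2\varepsilon},\tag{4.3}$$
$$\Big|\int_Jf(Z_t)dt\Big|\le N^{-a+O(\varepsilon)}|J|^{\eta_0}\|f\|_\infty\quad\text{for all $J$ and all $f$ of frequency $N$}.\tag{4.4}$$
If $dH\ge1$, (4.4) is trivial. Let $\Omega_N$ be the event that these bounds hold and $\|W\|_\infty\le N$.

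**Lemma 8.** Let $K$ be a real Schwartz function of frequency $1$. Let $X,Y$ be adapted $N$-slow processes, and let $w$ be a deterministic weight with $|w|\le1$. For $N\ge N_0(K,\varepsilon)$, each of the following fails on $\Omega_N$ with probability at most $\exp(-N^{\varepsilon/2})$:
$$\sup_x\Big|\int_0^1w(r)K(N(x-X_r))dr\Big|\le D:=N^{-1/H+a+O(\varepsilon)},\tag{4.5}$$
$$\Big|\iint_{|t-r|>\ell}w(t,r)K(N(Y_t-X_r))\,dr\,dt\Big|\le N^{-1/H-\kappa_0+O(\varepsilon)}.\tag{4.6}$$

*Proof.* For (4.5), fix $x$ and replace $X_r$ by $W_r+(X-W)_{r-\ell}$. The argument of $K$ moves by at most $N^{1+\varepsilon}\ell\le1$. By (4.3) and $d_*\ge1$, the error is at most $N^{-1/H+O(\varepsilon)}$.

Now apply (4.2) with $\lambda=N^\varepsilon$ and $v=C(\ell N^{-d_*+2\varepsilon})^{1/2}$. Its quadratic condition follows from (4.3), and $C\lambda v\le D$. Take a union bound over a polynomial grid in $|x|\le4N$; larger $x$ contribute negligibly. The failure probability is at most $N^Ce^{-N^\varepsilon}$.

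For (4.6), by symmetry it suffices to treat $r<t-\ell$. This part equals $\int_0^1F_t(Y_t)dt$, where
$$F_t(x)=\int_0^{(t-\ell)_+}w(t,r)K(N(x-X_r))dr$$
is $\mathcal F_{t-\ell}$-measurable and has frequency $N$. Let $B=\{t:\|F_t\|_\infty>D\}$. By the bound just proved, Fubini and Markov, $|B|\le N^{-2/H}$ on $\Omega_N$, except with probability $N^Ce^{-N^\varepsilon}$.

For $t\notin B$, replace $Y_t$ by $W_t+(Y-W)_{t-\ell}$, at cost $CDN^{1+\varepsilon}\ell$. Then apply (4.1) to $D^{-1}1_{t\notin B}F_t(\cdot+(Y-W)_{t-\ell})$ with $\lambda=N^\varepsilon$. The total is at most
$$CN^{-2/H}+CD(N^{1+\varepsilon}\ell+N^\varepsilon\ell^{1/2}).$$
This proves (4.6), because $a+1-\frac1H\le-\kappa_0$ and $a-\frac1{2H}\le-\kappa_0$. ∎

We also need the part near the diagonal. If $X$ is $N$-slow, $|t-r|\le\ell$ and $|Y_t-X_t|\le N^{-2}$, then
$$|K(N(Y_t-X_r))-K(N(W_t-W_r))|\le C(N^{-1}+N^{1+\varepsilon}\ell)\le N^{-\kappa_0+O(\varepsilon)}.\tag{4.7}$$
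Put
$$Q=\iint_{|t-r|\le\ell}w(t,r)K(N(W_t-W_r))\,dr\,dt.$$
Then $\mathbb EQ=\iint_{|t-r|\le\ell}w(t,r)\,m(N^{1/H}(t-r))\,dr\,dt$, where
$$m(u)=(2\pi)^{-d}\int\hat K(\xi)e^{-|\xi|^2|u|^{2H}/2}d\xi .$$
The function $m$ decays faster than any power, and
$$\Gamma(K):=\int_{\mathbb R}m=c\int\hat K(\xi)|\xi|^{-1/H}d\xi,\qquad c>0.$$

Two increments of $W$ of length $u$, starting at $r$ and $r'$, have correlation at most $C(u/|r-r'|)^{1-H}$ in absolute value. By Gebelein's inequality, the same bound holds for the covariance of bounded functions of them. So for fixed $t-r=\pm u$, the integral in $r$ has standard deviation at most $Cu^{\kappa_0}$. Hence $\|Q-\mathbb EQ\|_{L^2(\mathbb P)}\le C\ell^{1+\kappa_0}$, and
$$\mathbb P\big(|Q-\mathbb EQ|>N^{-1/H-\kappa_0/2}\big)\le N^{-\kappa_0+O(\varepsilon)}.\tag{4.8}$$

## 5. Proof of Theorem 2

The sets $\{\theta\in c^\gamma:\|\mu^{W+\theta}_{[0,1]}\|_{B^\alpha_{q,\infty}}\le n\}$ are closed. By Baire's theorem, it suffices to show that they have empty interior when $\alpha>\alpha_c$.

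Suppose that one of them contains a ball. We may centre the ball at a polynomial $P$ with rational coefficients. There are countably many such $P$, and $X=W+P$ satisfies (H1) and (H2). We show that $\alpha\le\alpha_c$.

Let $\tau\simeq N^{-\nu}$ be dyadic, where $\nu$ is $0$, $1/\gamma$, or a rational in $(0,1/H)$. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$. Let $\chi_I$ be its rescaling to $I\in\mathcal D_\tau$, and set
$$g_I=N^{-1}\int\chi_I(t)\,\partial_1\varphi_N(\cdot-X_t)\,dt .$$
As in (3.3), $\|g_I\|_\infty\lessapprox\sigma_\tau$, and $g_I$ is negligible outside a ball of radius $N^\delta\tau^H$, for each $\delta>0$.

**Step 1: energy.** We have
$$\sum_I\|g_I\|_2^2=N^d\iint w(t,r)K(N(X_t-X_r))\,dr\,dt,$$
where $w=\sum_I\chi_I\otimes\chi_I$ and $\hat K=\xi_1^2|\hat\varphi|^2$. In particular $\Gamma(K)>0$. The weight is $C/\tau$-Lipschitz and $\tau N^{1/H}\to\infty$, so $N^{1/H}\mathbb EQ\to\Gamma(K)\int\chi^2$. By (4.6)–(4.8) and Borel–Cantelli, almost surely
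$$\sum_I\|g_I\|_2^2\gtrsim N^{-2a}\quad\text{for large }N.\tag{5.1}$$

**Step 2: linearisation.** For signs $c_I=\pm1$, let
$$\psi=c_0\min(\tau^\gamma,N^{-1})\sum_Ic_I\chi_I\,e_1 .$$
If $c_0>0$ is small, then $P+u\psi$ lies in our ball for all $|u|\le1$. So $G(u)=\Delta_N\mu_{[0,1]}^{X+u\psi}$ satisfies $\|G(u)\|_q\le nN^{-\alpha}$. Also $\|G^{(k)}(u)\|_q\le C_kN^d$.

Take the Taylor polynomial of $G$ on $|u|\le N^{-\delta}$ and apply Markov's inequality for polynomials. This gives
$$\|G'(0)\|_q\le C_kN^\delta(nN^{-\alpha}+N^{d-k\delta}).$$
Since $G'(0)=-c_0\min(1,N\tau^\gamma)\sum c_Ig_I$, we obtain
$$\min(1,N\tau^\gamma)\max_c\Big\|\sum_Ic_Ig_I\Big\|_q\lessapprox N^{-\alpha}.\tag{5.2}$$

**Step 3: choosing the signs.** Let $B$ be a ball containing the unit neighbourhood of the path $X$. For $1/N\le\rho\le\tau^H$, let $\mathcal Z=(y+\rho\mathbb Z^d)\cap B$. The Plancherel–Pólya and Hölder inequalities give
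$$\sum_{z\in\mathcal Z}|f(z)|\lesssim\rho^{-d/q'}N^{d/q}\|f\|_q$$
for $f$ of frequency $N$. Khintchine's inequality, with random signs indexed by $z$, gives
$$\max_c\sum_z\Big|\sum_Ic_Ig_I(z)\Big|\gtrsim\sum_I\Big(\sum_zg_I(z)^2\Big)^{1/2}\gtrapprox\frac{\sum_I\sum_zg_I(z)^2}{\sigma_\tau(\tau^H/\rho)^{d/2}} .$$
The last step uses the sup bound and the localisation of $g_I$.

By (5.1), the average of the numerator over $y\in[0,\rho)^d$ is $\gtrsim\rho^{-d}N^{-2a}$. Hence
$$\max_c\Big\|\sum_Ic_Ig_I\Big\|_q\gtrapprox(N\tau^H)^{-a-d/2}(N\rho)^{d/2-d/q}.$$
Take $\rho=1/N$ if $q\le2$, and $\rho=\tau^H$ otherwise. With (5.2) this gives
$$\alpha\le(\gamma\nu-1)_++(1-H\nu)\Big(a+\frac d{\max(q,2)}\Big).$$
The choices $\nu=1/\gamma$ and $\nu\uparrow1/H$ give $\alpha\le\beta(\gamma,q)$.

Finally take $\tau=1$, so that there is a single function $g$. Then
$$\|g\|_q\gtrsim\|g\|_{L^1(B)}\ge\|g\|_{L^2(B)}^2/\|g\|_\infty\gtrapprox N^{-a},$$
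and (5.2) gives $\alpha\le a$. ∎

## 6. Proof of Theorem 3, part 1

If $a=0$, then $b$ is Lipschitz and the claim is classical. Otherwise, by decreasing $s$, we may assume $1-a<s<1$ and $s\ne0$.

**Existence.** For $s>0$, use Peano's theorem. Every solution then has $X-W$ Lipschitz.

If $s<0$, then $a>1$, $H<1/3$ and $\alpha_c(\frac12,1)\ge a-\frac12$. Estimate (3.2) with $q=1$ and $\alpha=a-1>-s$ gives
$$\Big[\int_0^\cdot b(W+\theta)dt\Big]_{1/2+H}\le C_R\|b\|_{\mathcal C^s}\quad\text{whenever }[\theta]_{1/2}\le R.\tag{6.1}$$
The defining series converges uniformly in such $\theta$, so the integral is continuous in $\theta$ for the uniform norm.

On intervals of a fixed small length, the Picard map therefore preserves the compact convex set of paths with a given initial value and $[\theta]_{1/2}\le1$. Schauder's theorem and concatenation give a solution. By (6.1), every solution has $X-W\in C^{1/2+H}$.

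**Uniqueness.** Let $X^0,X^1$ be solutions, $Z^u=(1-u)X^0+uX^1$, and $\eta=\frac12+\varepsilon$ with $\varepsilon$ a small rational. We claim that
$$\Big|\int_Jf(Z^u_t)dt\Big|\le CN^{-a+O(\varepsilon)}|J|^\eta\|f\|_\infty\tag{6.2}$$
for all $u\in[0,1]$, all $J$, and all $f$ of frequency $N$.

Given the claim and $s+a>1$, the series
$$A=\sum_N\int_0^1\int_0^\cdot\nabla\Delta_Nb(Z^u_t)\,dt\,du$$
converges in $C^\eta$. Passing to the limit in its partial sums shows that $z=X^1-X^0$ solves $dz=dA\,z$. So $z=0$ by (Y1).

If $s>0$, the claim follows from (3.2) with $\gamma=1$. If $s<0$ and $d\ge2$, it follows from (3.2) with $\gamma=\frac12$. There remains the case $d=1$, $s<0$. Here we approximate every solution by a member of a small family of adapted processes. Put $\gamma=\frac{1+H}2$, and assume $\eta<\gamma$ and $4\varepsilon<s+a-1$.

**Step 1: codes.** Let $I_j=[j/N,(j+1)/N]$ for $0\le j<N$. A *code* consists of:

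- a function $b'$ from a fixed $N^{-3}$-net, on $[-\log N,\log N]$, of the functions bounded by $N^a$ with spectrum in $[-2N,2N]$;
- numbers $x_j,y_j\in N^{-3}\mathbb Z\cap[-\log N,\log N]$ for $0\le j<N$.

On $I_j$, let $\phi^j$ solve $\dot\phi^j=b'(W+\phi^j)$ starting from $x_j$. Define $\psi$ by $\psi_0=x_0$ and $\dot\psi=\dot\phi^j+y_j$ on $I_j$. Each such $\psi$ is adapted. By (Net), there are at most $\exp(CN\log^2N)$ codes.

**Step 2: approximation.** Let $W+\theta$ be any solution. We show that, for large $N$, some code satisfies
$$\|\theta-\psi\|_\infty+[\theta-\psi]_\eta\le C/N,\qquad|\psi_t-\psi_{t-\ell}|\le C\ell^\gamma.\tag{6.3}$$
Choose $b'$ nearest to $b_{\le N}=\sum_{M\le N}\Delta_Mb$, and $x_j$ nearest to $\theta_{j/N}$.

As long as $[\phi^j]_{1/2}\le1$, estimate (6.1) gives $[\phi^j]_{1/2+H}\le C$. By a continuity argument, $[\phi^j]_\gamma\le CN^{-H/2}$ on all of $I_j$. The same bound holds for $\theta$.

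Let $\vartheta$ be a convex combination of $\theta$ and $\phi^j$, and let $J\subset I_j$. Since $\beta(\frac12,1)=a-\frac12$, estimate (3.1) gives
$$\|\Delta_M\mu_J^{W+\vartheta}\|_1\le CM^{-a+\varepsilon}\big(1+M^{1/2}N^{\varepsilon-1/2}\big)|J|^\eta .$$
Summing over $M\le N$ and over $M>N$ gives, on $I_j$,
$$\Big[\int\nabla b_{\le N}(W+\vartheta)dt\Big]_\eta\le C,\qquad\Big[\int(b-b_{\le N})(W+\theta)dt\Big]_\eta\le C/N .$$
So $e=\theta-\phi^j$ solves $de=dA\,e+dE$ with $[A]_\eta\le C$ and $[E]_\eta\le C/N$. By (Y1), $[e]_\eta\le C/N$ on $I_j$.

Choose $y_j$ nearest to $N$ times the increment of $e$ over $I_j$. Then $|y_j|\le CN^{-\eta}$, and $|\theta-\psi|\le2N^{-3}$ at every point $j/N$. This proves (6.3).

**Step 3: union bound.** Let $\psi$ range over convex combinations of two coded processes, with coefficients in $N^{-1}\mathbb Z$. Let $f$ range over an $N^{-1/H}$-net, on $[-\log N,\log N]$, of the functions of frequency $N$ bounded by $1$. Let $J$ have endpoints in a grid of mesh $\simeq N^{-1/H}$.

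There are at most $\exp(CN\log^2N)$ choices. By (4.1) with $\lambda^2=N^{1+\varepsilon}$, almost surely for large $N$ all of them satisfy
$$\Big|\int_Jf(W_t+\psi_{t-\ell})dt\Big|\le CN^{-a+\varepsilon}|J|^{1/2}.$$

For codes satisfying (6.3), replacing $\psi_{t-\ell}$ by $\psi_t$ costs $CN\ell^\gamma|J|\le CN^{-a+\varepsilon}|J|$. The bound extends by approximation to all $f$ and all $|J|\ge N^{-1/H}$. For these intervals, replacing $|J|^{1/2}$ by $|J|^\eta$ costs $N^{\varepsilon/H}$. For shorter intervals use the trivial bound $|J|$.

This proves (6.2) with $W+\psi$ in place of $Z^u$. The class of functions $f$ is translation invariant, so (Y2) and (6.3) transfer the bound to $Z^u$. ∎

## 7. Proof of Theorem 3, part 2

We construct a drift whose solutions carry a whole ball to a single point at time $1$, and then reverse time. It suffices to treat a sequence of $s$ increasing to $1-a$. So we may assume $s>\frac12-a$, and $s>0$ if $a<1$.

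Fix $\eta\in(\frac12,\eta_0)$ and put $\kappa=(1-\eta/\eta_0)\kappa_0/20$. Choose $\varepsilon$ small in terms of $\kappa$ and $1-a-s$. Then choose an integer $L$ large in terms of $\varepsilon$. Set
$$N_k=2^{L^k},\qquad J_k=[1-2^{1-k},1-2^{-k}].$$
Choose a real radial Schwartz function $\Phi$ of frequency $1$ with $\hat\Phi\ge0$, normalised so that $\Gamma(\partial_i\partial_j\Phi)=-\delta_{ij}$. By symmetry, $\Gamma(\partial_i\Phi)=0$.

**Step 1: estimates uniform in the low frequencies.** Write $N=N_k$ and $M=N_{k-1}$. Let $\mathcal B_k$ be the set of vector fields bounded by $M^{1/H}$ with spectrum in $B(0,2M)$. For $b\in\mathcal B_k$ and $|y|\le1$, let $X^{b,y}$ solve (1.2) from $y$. These paths are $N$-slow if $L$ is large.

We claim that the following holds almost surely for large $k$. Take any such $b$ and $y$, any $K\in\{\partial_i\Phi,\partial_i\partial_j\Phi\}$, and put $X=X^{b,0}$, $Y=X^{b,y}$. Then
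$$\sup_x\Big|\int_{J_k}K(N(x-X_r))dr\Big|\le N^{-1/H+a+O(\varepsilon)}.\tag{7.1}$$
If also $|Y-X|\le N^{-2}$ on $J_k$, then for all $T$ in a fixed grid of mesh $\simeq N^{-\kappa_0/2}$,
$$\Big|N^{1/H}\int_0^T\!\!\int_{J_k}K(N(Y_t-X_r))\,dr\,dt-\Gamma(K)\,|J_k\cap[0,T]|\Big|\le N^{-\kappa_0/2+O(\varepsilon)}.\tag{7.2}$$

For large $k$, all these solutions stay in $B(0,2M^{1/H})$. By (Net), the pairs $(b,y)$ have a net of accuracy $\exp(-M^{2+1/H})$ on this ball, with log-cardinality at most $M^{C(d,H)}\le N^{\varepsilon/4}$. The fields are $CM^{1+1/H}$-Lipschitz. So by Gronwall's lemma, every solution is within $e^{-M}$ of a solution from the net, and this distance is negligible.

Solutions from the net are adapted. Lemma 8 and Borel–Cantelli therefore give (7.1), and give (4.6) for the weights $w(t,r)=1_{[0,T]}(t)1_{J_k}(r)$, for all $(b,y)$.

In the region $|t-r|\le\ell$, $r\in J_k$, the part with $t\notin J_k$ has area $O(\ell^2)$. On the rest, (4.7) applies. So the near-diagonal integral is $Q+O(N^{-1/H-\kappa_0+O(\varepsilon)})$, where $Q$ does not depend on $(b,y)$. Moreover
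$$\mathbb EQ=N^{-1/H}\Gamma(K)|J_k\cap[0,T]|+O(\ell^2).$$
Sum (4.8) over the grid and over $k$. This proves (7.2).

**Step 2: the induction.** Fix a path $W$ for which Step 1 and (4.4) hold, and take $k_0$ large. We construct fields $b^k=\sum_{j=k_0}^kb_j\in\mathcal B_{k+1}$, starting from $b^{k_0-1}=0$. Write $X^{k,y}=X^{b^k,y}$ and
$$\Lambda_k(t)=\sum_{j=k_0}^kN_j^\varepsilon|J_j\cap[0,t]|,\qquad R^k(Z)=\int_0^\cdot\nabla b^k(Z_t)dt+\Lambda_k\,\mathrm{Id}.$$
For all $|y|\le\rho:=N_{k_0}^{-2}$ we maintain
$$[R^k(X^{k,y})]_\eta\le r_k:=2\sum_{j=k_0}^kN_j^{-\kappa}\le1,\tag{7.3}$$
$$|X_t^{k,y}-X_t^{k,0}|\le N_{k+1}^{-2}\quad\text{for }t\ge1-2^{-k}.\tag{7.4}$$
Both hold for $k=k_0-1$.

Assume that they hold for $k-1$. Put $N=N_k$, $X=X^{k-1,0}$ and $Y=X^{k-1,y}$, and define
$$b_k(x)=N^{1/H-1+\varepsilon}\int_{J_k}(\nabla\Phi)(N(x-X_r))\,dr .$$
This is a gradient field of frequency $N$. By (7.1),
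$$\|b_k\|_\infty\le N^{a-1+O(\varepsilon)},\tag{7.5}$$
so $b^k\in\mathcal B_{k+1}$. Let
$$E=\int_0^\cdot b_k(Y_t)dt,\qquad G=\int_0^\cdot\nabla b_k(Y_t)dt+N^\varepsilon|J_k\cap[0,\cdot]|\,\mathrm{Id}.$$

By (7.4) for $k-1$, estimate (7.2) applies. It bounds $NE$ and $G$ by $N^{-\kappa_0/2+O(\varepsilon)}$ on the grid. By (4.4) and (7.5), their $C^{\eta_0}$ seminorms are at most $N^{O(\varepsilon)}$. So their sup norms are at most $N^{-\kappa_0/4+O(\varepsilon)}$. Interpolation gives
$$N[E]_\eta+[G]_\eta\le N^{-4\kappa}.\tag{7.6}$$
We now show that the new field barely moves the trajectories, while contracting them at rate $N^\varepsilon$ during $J_k$.

Let $z=X^{k,y}-Y$, so that $z_0=0$. Suppose that $[z]_\eta\le N^{-1-2\kappa}$ on $[0,T]$. Apply (Y2) and (4.4) to $\nabla b_k$, and use $\|\nabla^2b^{k-1}\|_\infty\le N$. For $0\le u\le1$ this gives
$$[R^k(Y+uz)-R^k(Y)]_\eta\le N^{-\kappa}\quad\text{on }[0,T].$$
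Since $R^k(Y)=R^{k-1}(Y)+G$, it follows that
$$[R^k(Y+uz)]_\eta\le r_k\quad\text{on }[0,T].\tag{7.7}$$

Put $\bar R=\int_0^1R^k(Y+uz)du$. Then
$$dz=-z\,d\Lambda_k+d\bar R\,z+dE .$$
Let $dU=d\bar R\,U$ with $U_0=\mathrm{Id}$. By (Y1), $U$ and $U^{-1}$ are bounded in $C^\eta$, independently of $k$. The path $\zeta=U^{-1}z$ solves $d\zeta=-\zeta\,d\Lambda_k+d\tilde E$, where $\tilde E=\int_0^\cdot U^{-1}dE$ and $[\tilde E]_\eta\le C[E]_\eta$.

The function $\Lambda_k$ is nondecreasing, so variation of constants and integration by parts give $\|\zeta\|_\infty\le2\|\tilde E\|_\infty$. It is also $N^\varepsilon$-Lipschitz. Hence, by (7.6),
$$[z]_\eta\le CN^\varepsilon[E]_\eta\le\tfrac12N^{-1-2\kappa}\quad\text{on }[0,T].$$
By continuity in $T$, the assumed bound holds up to $T=1$. Thus
$$[X^{k,y}-X^{k-1,y}]_\eta\le N_k^{-1},\tag{7.8}$$
and (7.7) with $u=1$ gives (7.3).

The Jacobian $D_yX^{k,y}$ equals $e^{-\Lambda_k}V$, where $dV=dR^k(X^{k,y})\,V$ and $V_0=\mathrm{Id}$. By (7.3) and (Y1), $|V|\le C$. So for $t\ge1-2^{-k}$, the Jacobian has norm at most $C\exp(-2^{-k}N_k^\varepsilon)\le N_{k+1}^{-2}$. This proves (7.4) and closes the induction.

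**Step 3: the limit.** By (7.5) and the choice of $\varepsilon$, the fields $b^k$ converge in $\mathcal C^s$ to a gradient field $b$. By (7.8), $X^{k,y}-W$ converges in $C^\eta$, to $X^y-W$ say.

The limit $X^y$ solves (1.2) from $y$. For $s>0$ this follows from uniform convergence. For $s\le0$ we have $-s<a-\frac12\le\alpha_c(\frac12,1)$, so (3.2) gives dominated convergence in the Littlewood–Paley sum. By (7.4), $X_1^y$ does not depend on $y\in B(0,\rho)$.

Finally, apply this construction to the fBm $\tilde W_t=W_{1-t}-W_1$. It gives a field $\tilde b$ and solutions $\tilde X^y$ with a common endpoint $x_*$. The paths
$$X_t=\tilde X^y_{1-t}-x_*$$
solve (1.2) with noise $W$, initial value $0$ and drift $-\tilde b(\cdot+x_*)$. They end at the distinct points $y-x_*$, $|y|\le\rho$. ∎
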